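\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
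\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\advance\evensidemargin-.5in
\advance\oddsidemargin-.5in
\advance\textwidth1in

\begin{document}

\title[Toric singularities with class group of rank two]{On noncommutative crepant resolutions of toric singularities with class group of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Square superpotential algebras give noncommutative crepant resolutions of certain 3-dimensional Gorenstein toric singularities whose class groups have rank at most one. Let $R$ be a Gorenstein toric singularity whose class group has rank two, and let $\Delta$ be its lattice polytope. We show that $R$ has a noncommutative crepant resolution whenever
\begin{itemize}
\item $R$ has dimension at most six; or
\item some two vertices of $\Delta$ are not joined by an edge; or
\item $\Delta$ is combinatorially a direct sum of three simplices.
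\end{itemize}
The last two cases carry no bound on the dimension. All three follow from one unimodality criterion on the weights of $R$. The resolutions are built by iterated silting reduction, and in general they require modules of rank greater than one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A \textit{noncommutative crepant resolution} (NCCR) of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M$ a nonzero finitely generated reflexive module, that has finite global dimension and is maximal Cohen-Macaulay over $R$ \cite{VdB}. Beil \cite[Theorem C]{Beil} proved that the center of a square superpotential algebra is a 3-dimensional toric domain, Gorenstein at the origin, and that the algebra is an NCCR there. These centers have the form $k[L\cap \mathbb{N}^4]$ with $L\subset\Z^4$ a sublattice, so their class groups have rank at most one.

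Van den Bergh has conjectured that every Gorenstein toric singularity has an NCCR \cite[Conjecture 3.7]{ICM}. Beil's existence statement has been extended toward this conjecture in two directions. It holds for all class groups in dimension three \cite{Broomhead, IU, SV3}, and in all dimensions when the class group has rank at most one \cite{VdB, Tomonaga, MS2}. The first case beyond both is dimension four and rank two. There \v{S}penko and Van den Bergh found a singularity with no NCCR given by a sum of rank one modules \cite[\S 10.1]{SV1}.

The published results in higher rank and dimension concern special weights. They include quasi-symmetric weights \cite{SV1}, singularities with a crepant stacky resolution whose fibers have dimension at most one \cite{SV2}, Hibi rings with small class group \cite{Nakajima}, and total spaces of split bundles over certain toric stacks \cite{MS1, HN}. Our main result settles the conjecture in rank two up to dimension six, and for two large families in every dimension.

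\begin{ThmA}
Let $R$ be the Gorenstein toric singularity of a lattice polytope $\Delta$, and suppose $\Cl(R)$ has rank two. Then $R$ has an NCCR in each of the following cases.
\begin{enumerate}
\item The nonzero weights of $R$ lie on at most eight rays. This is automatic if $\dim R\leq 6$.
\item Some two vertices of $\Delta$ are not joined by an edge.
\item $\Delta$ is combinatorially equivalent to a direct sum of three simplices.
\end{enumerate}
\end{ThmA}

Torsion in the class group is allowed, and the singularity need not be isolated. Theorem A is deduced from the following criterion. Weights and unimodality are defined in section \ref{weights}.

\begin{ThmB}
Let $R$ be a Gorenstein toric singularity whose class group has rank two and whose weights are unimodal. Then there is a crepant resolution $\cX\to\Spec R$ by a smooth toric Deligne-Mumford stack, and a tilting object $T$ on $\cX$, such that $\End_{\cX}(T)$ is an NCCR of $R$.
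\end{ThmB}

The next consequence was known for the canonical bundle of a Fano stack, by way of the exceptional collections of Borisov and Hua \cite{BH, MS1, MS2}. Hanihara and Nakajima \cite{HN} obtained it for certain bundles of higher rank over stacky versions of products of weighted projective spaces and of the first Hirzebruch surface.

\begin{CorC}
Let $Y$ be any smooth projective toric orbifold of Picard number two, and let $H_1,\ldots,H_s$ be nef divisor classes with sum $-K_Y$. Then the ring of functions on the total space of $\bigoplus_i\cO_Y(-H_i)$ has an NCCR.
\end{CorC}

We do not prove the full conjecture, nor its rank two case without any hypothesis. Remark \ref{limits} says what is left open.

The proof adjoins line bundles on $\cX$ in a prescribed order. These line bundles may have extensions in high degrees, but we show that each batch has no positive self-extensions \textit{modulo the preceding ones}. Section \ref{silting} explains why this is enough, section \ref{windows} constructs the order, and section \ref{nccr} proves Theorem B. Theorem A and Corollary C are proved in section \ref{classes}.

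Several ingredients are borrowed. Silting reduction is due to Aihara-Iyama and Iyama-Yang \cite{AI, IY}. It takes the place of the universal extensions used in \cite{HP, SV2}. The strip of line bundles in section \ref{strip} is Beilinson's collection, as used by Van den Bergh in rank one \cite{VdB}. The window theorem is due to Halpern-Leistner and Ballard-Favero-Katzarkov \cite{HL, BFK}, following Segal \cite{Segal}. What we add is the triangularity of window lifts (Proposition \ref{triangular}), its use through a retraction (Proposition \ref{retract}), and the plane geometry of section \ref{classes}.

\textbf{Conventions:} The base field $k$ is algebraically closed and has characteristic zero. We write $D(-)$ for the bounded derived category of coherent sheaves, and all restrictions are derived. $\thick(E)$ is the smallest triangulated subcategory that contains $E$ and is closed under summands. Rays, lines and half-planes are based at the origin.

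\subsection{Unimodal weights} \label{weights}

Let $\Delta\subset\R^{n-1}$ be a full-dimensional lattice polytope with vertices $v_1,\ldots,v_N$. The cone over $\Delta\times\{1\}$ defines an $n$-dimensional affine toric variety, and we call its coordinate ring $R$ the \textit{Gorenstein toric singularity} of $\Delta$. The group $\Gamma:=\Cl(R)$ has rank $N-n$. The \textit{weights} of $R$ are the classes $\chi_1,\ldots,\chi_N\in\Gamma$ of the toric prime divisors. They generate $\Gamma$ and satisfy $\sum_i\chi_i=0$. If we grade
$$S:=k[x_1,\ldots,x_N], \qquad \deg x_i=\chi_i,$$
then $R=S_0$ \cite[Chapter 5]{CLS}. Linear functionals $\lambda$ on $\Gamma\otimes\R$ correspond to affine dependences $\sum_i\lambda(\chi_i)(v_i,1)=0$ among the vertices.

From now on $\Gamma$ has rank two. In statements of plane geometry, an element of $\Gamma$ stands for its image in $\Gamma\otimes\R\cong\R^2$.

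\begin{Definition} \label{unimodal}
Let $\chi_1,\ldots,\chi_N\in\R^2$ have sum zero. For a nonzero linear functional $\lambda$, set $J:=\{i \mid \lambda(\chi_i)<0\}$ and
$$\Phi_\lambda(u):=\sum_{i\notin J}|\det(\chi_i,u)|-\sum_{i\in J}|\det(\chi_i,u)|.$$
When $\lambda(u)<0$, set
$$w_\lambda(u):=\frac{\Phi_\lambda(u)}{2|\lambda(u)|},$$
which depends only on the ray through $u$. The vectors are \textit{$\lambda$-unimodal} if
$$w_\lambda(b)\geq\min\{w_\lambda(a),w_\lambda(c)\}$$
for all $a,b,c\in\{\chi_i\mid i\in J\}$ with $b$ in the interior of $\cone(a,c)$. They are \textit{unimodal} if they are $\lambda$-unimodal for some $\lambda$.
\end{Definition}

The condition is empty if the $\chi_i$ with $i\in J$ lie on at most two rays.

\begin{Example}
The 4-dimensional singularity of \cite[\S 10.1]{SV1} has weights
$$(3,0),\ (1,1),\ (0,3),\ (-1,0),\ (-3,-3),\ (0,-1).$$
Only two of them have negative second coordinate, so they are unimodal. Thus Theorem B cannot be proved with sums of rank one modules. An NCCR for this example was first found in \cite{SV2}.
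\end{Example}

\begin{Example}
The weights
$$(1,0),\ (2,1),\ (0,1),\ (-1,2),\ (-1,-1),\ (-1,-3)$$
belong to a lattice octahedron. They are not quasi-symmetric, and the nullcone bound of \cite{SV2} fails because four of them lie in an open half-plane. Only two have positive first coordinate, so they are unimodal.
\end{Example}

\section{Silting objects} \label{silting}

\subsection{Reduction}

An object $T$ of a triangulated category $\cT$ is \textit{presilting} if $\Hom(T,T[i])=0$ for all $i>0$. It is \textit{silting} if moreover $\thick(T)=\cT$, and \textit{tilting} if in addition the negative self-extensions vanish. We call an $R$-linear triangulated category \textit{Ext-finite} if $\bigoplus_i\Hom(E,F[i])$ is a finitely generated $R$-module for all $E,F$.

The following lemma is a form of silting reduction \cite[\S 3]{IY}. We include the proof for completeness.

\begin{Lemma} \label{reduction}
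Let $T$ be a presilting object of an Ext-finite category $\cT$, set $\overline{\cT}:=\cT/\thick(T)$, and let $E\in\cT$.
\begin{enumerate}
\item If $T\oplus E$ is presilting in $\cT$, then $E$ is presilting in $\overline{\cT}$.
\item If $E$ is presilting in $\overline{\cT}$, then there is an $E'\in\cT$ such that $T\oplus E'$ is presilting and $\thick(T\oplus E')=\thick(T\oplus E)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $E$ \textit{reduced} if $\Hom(T,E[i])=0=\Hom(E,T[i])$ for all $i>0$. We claim that for $E$ reduced and $m>0$, the map
\begin{equation} \label{bij}
\Hom_{\cT}(E,E[m])\longrightarrow\Hom_{\overline{\cT}}(E,E[m])
\end{equation}
is bijective.

The quotient is unchanged if we replace $\thick(T)$ by the subcategory of iterated extensions $C$ of shifts of $T$. Since $T$ is presilting, the factors of such a $C$ can be reordered to give a triangle $C'\to C\to C''$, where $C'$ is an iterated extension of objects $T[i]$ with $i\leq0$, and $C''$ of objects $T[i]$ with $i>0$. Every map $E\to C$ factors through $C'$, and
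$$\Hom(C',E[m])=\Hom(C',E[m+1])=0.$$
A map in the kernel of (\ref{bij}) factors through some $C$, hence through $C'$, and so is zero.

For surjectivity, write a morphism in $\overline{\cT}$ as $s^{-1}f$, with $f:E\to F$ and a triangle $E[m]\stackrel{s}{\to}F\to C$. The composite $E\to F\to C$ factors through $C'$, and $C'\to C$ lifts to $F$. Subtract the resulting map $E\to C'\to F$ from $f$. This does not change $f$ in $\overline{\cT}$, and the difference factors through $s$. The claim follows, and with it (1).

For (2), it now suffices to make $E$ reduced by taking cones with sums of shifts of $T$. Suppose $i>0$ is maximal with $\Hom(T,E[i])\neq0$. A finite set of generators of this $R$-module defines a map $T^a[-i]\to E$, whose cone $E_1$ satisfies $\Hom(T,E_1[j])=0$ for $j\geq i$. After finitely many steps we have $\Hom(T,E[j])=0$ for all $j>0$.

Next suppose $i>0$ is maximal with $\Hom(E,T[i])\neq0$. Generators define a triangle
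$$T^b[i-1]\longrightarrow E_2\longrightarrow E\longrightarrow T^b[i],$$
and $\Hom(E_2,T[j])=0$ for $j\geq i$. Since $i-1\geq0$, we still have $\Hom(T,E_2[j])=0$ for $j>0$. After finitely many steps the object is reduced.
\end{proof}

\subsection{Triangular retractions}

\begin{Proposition} \label{retract}
Let $\rho:\cT\to\cD$ and $\sigma:\cD\to\cT$ be exact functors between $R$-linear triangulated categories, with $\rho\sigma\cong\operatorname{id}$. Let $E=E_1\oplus\cdots\oplus E_s$ be presilting in $\cT$, and set $\cP_i:=\thick(E_1\oplus\cdots\oplus E_i)$ and $\cP_0:=0$. Suppose $\cD$ and $\cP_s$ are Ext-finite, and that for each $i$,
\begin{enumerate}
\item $\sigma\rho E_i$ lies in $\cP_i$; and
\item $\sigma\rho E_i$ is isomorphic in $\cP_i/\cP_{i-1}$ to a direct summand of $E_i$.
\end{enumerate}
Then $\thick(\rho E)$ has a silting object.
\end{Proposition}

\begin{proof}
Set $\cD_i:=\thick(\rho E_1\oplus\cdots\oplus\rho E_i)$. Then $\rho(\cP_i)\subseteq\cD_i$, and $\sigma(\cD_i)\subseteq\cP_i$ by (1). We obtain exact functors
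$$\cD_i/\cD_{i-1}\stackrel{\bar\sigma}{\longrightarrow}\cP_i/\cP_{i-1}\stackrel{\bar\rho}{\longrightarrow}\cD_i/\cD_{i-1}$$
whose composite is isomorphic to the identity. In particular $\bar\sigma$ is faithful.

By Lemma \ref{reduction}(1), $E_i$ is presilting in $\cP_i/\cP_{i-1}$, and by (2) so is $\bar\sigma(\rho E_i)$. Hence $\rho E_i$ is presilting in $\cD_i/\cD_{i-1}$. By Lemma \ref{reduction}(2), a silting object of $\cD_{i-1}$ therefore extends to one of $\cD_i$. The proposition follows by induction.
\end{proof}

\section{Windows} \label{windows}

Throughout this section $R$ has $\lambda$-unimodal weights. The set $J$ of Definition \ref{unimodal} is nonempty, since the weights span the plane and sum to zero.

Choose a functional $\xi$ such that $\det(v,u)=\xi(v)\lambda(u)-\lambda(v)\xi(u)$. We regard $\xi$ as the horizontal coordinate and $\lambda$ as the height. The \textit{slope} of a nonhorizontal vector $u$ is $\xi(u)/\lambda(u)$. Let $t_1>\cdots>t_p$ be the slopes of the weights indexed by $J$, and let $J=J_1\sqcup\cdots\sqcup J_p$ be the corresponding partition. Set $\mu_j:=\xi-t_j\lambda$. For $i\in J_{j'}$, the number $\mu_j(\chi_i)$ has the sign of $j'-j$. Set
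$$\eta_j:=\frac12\sum_{i=1}^N|\mu_j(\chi_i)|,\qquad w_j:=\eta_j-\sum_{i\in J}|\mu_j(\chi_i)|.$$
Then $w_j=w_\lambda(\chi_i)$ for $i\in J_j$. By unimodality, if $w_m$ is a largest one of these numbers, then
\begin{equation} \label{peak}
w_1\leq\cdots\leq w_m\geq w_{m+1}\geq\cdots\geq w_p.
\end{equation}

\subsection{A strip of line bundles} \label{strip}

Let $G$ be the diagonalizable group with character group $\Gamma$, acting on $\A^N=\Spec S$. Set
$$V:=\{x\in\A^N\mid x_i\neq0\text{ for some }i\in J\},\qquad \cY:=[V/G].$$
Let $L_e$ be the line bundle given by the free $S$-module with a generator in degree $e\in\Gamma$.

We also use $\widetilde G:=G\times\mathbb{G}_m$, where the second factor acts by scalars. We call $\widetilde G$-equivariant objects \textit{graded}, and omit shifts of this extra grading from the notation.

Choose a point $o\in\R^2$ with $\lambda(o)\notin\lambda(\Gamma)$ and $\mu_j(o)\notin\mu_j(\Gamma)$ for all $j$. Set
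$$h:=\sum_{i\in J}|\lambda(\chi_i)|,\qquad \Pi:=\{e\in\Gamma\mid\lambda(o)<\lambda(e)<\lambda(o)+h\}.$$
By a \textit{minimal complex} we mean a bounded graded complex of finite sums of the $L_e$, $e\in\Pi$, whose differentials have entries in the ideal $(x_1,\ldots,x_N)$. The summands $L_e$ that occur are its \textit{terms}.

\begin{Lemma} \label{beilinson}
For $e,f\in\Pi$, the complex $\RHom_{\cY}(L_e,L_f)$ is $S_{e-f}$, concentrated in degree zero. Every object of $D([V/\widetilde G])$ is isomorphic to a minimal complex.
\end{Lemma}

\begin{proof}
The local cohomology of $S$ along the ideal $(x_i\mid i\in J)$ is spanned by the Laurent monomials whose exponents are negative on $J$ and nonnegative off $J$. Their degrees have height at least $h$, whereas $\lambda(e-f)<h$. This proves the first statement. Consequently the bounded homotopy category of graded complexes of the $L_e$, $e\in\Pi$, embeds fully faithfully in $D([V/\widetilde G])$.

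The latter category is generated as a triangulated category by all the $L_e$, since graded $S$-modules have finite free resolutions. The Koszul complex of $(x_i)_{i\in J}$ is exact on $V$. Its two end terms differ in height by $h$, and its other terms have heights strictly in between. Thus if $e$ lies above $\Pi$, then $L_e$ is built from line bundles that are lower by at least $\min_{i\in J}|\lambda(\chi_i)|$ and do not lie below $\Pi$. The case where $e$ lies below $\Pi$ is symmetric. By induction the embedding is an equivalence. Removing contractible summands gives a minimal complex.
\end{proof}

Consider the zonotope
$$K:=o-\sum_{i\in J}[0,1]\chi_i\subset\R^2,$$
which spans the full height of the strip. Let $l_j$ and $r_j$ be the minimum and maximum of $\mu_j$ on $K$. Then $r_j-l_j=\sum_{i\in J}|\mu_j(\chi_i)|$, so
\begin{equation} \label{ends}
l_j+\eta_j=r_j+w_j.
\end{equation}
The right boundary of $K$ has one edge on each line $\mu_j=r_j$, and the left boundary has one edge on each line $\mu_j=l_j$. Both edges have height $h_j:=\sum_{i\in J_j}|\lambda(\chi_i)|$. (If $p=1$, the two boundaries coincide.) For $e\in\Pi$, set
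$$z(e):=\max_j\,(\mu_j(e)-r_j),\qquad y(e):=\min_j\,(\mu_j(e)-l_j).$$
By convexity, these are the signed horizontal distances to $e$ from the right and left boundaries of $K$.

No vertex of $K$ has its height in $\lambda(\Gamma)$. Hence the maximum defining $z(e)$ is attained at exactly one $j$, namely the index of the right edge at the height of $e$. We say that $e$ lies in \textit{band} $j$. Two elements of band $j$ differ in height by less than $h_j$. The same remarks apply to $y$ and the left edges.

\subsection{A stratification} \label{strata}

Choose $\theta\in\Gamma$ with $\lambda(\theta)<0$ whose slope $\tau$ is less than $t_m$, and so close to $t_m$ that no nonhorizontal weight has slope in $[\tau,t_m)$. Then $\theta$ is parallel to no nonzero weight. Moreover $\mu_j(\theta)>0$ for $j\leq m$, and $\mu_j(\theta)<0$ for $j>m$. Set
$$U:=\{x\in\A^N\mid\theta\in\cone(\chi_i\mid x_i\neq0)\}\subset V,\qquad \cX:=[U/G].$$
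Thus $U$ is the semistable locus of a generic character, and $\cX$ is a smooth toric Deligne-Mumford stack, proper over $\Spec R$ \cite[Chapter 14]{CLS}.

Put $\epsilon_j:=1$ for $j\leq m$ and $\epsilon_j:=-1$ for $j>m$, and define
\begin{align*}
\Sigma_j&:=\{x\mid x_i=0\text{ whenever }\epsilon_j\mu_j(\chi_i)>0,\text{ and }x_i\neq0\text{ for some }i\in J_j\},\\
Z_j&:=\{x\in V\mid x_i=0\text{ whenever }\mu_j(\chi_i)\neq0\}\subset\Sigma_j.
\end{align*}

\begin{Lemma} \label{closure}
$V\setminus U$ is the disjoint union of $\Sigma_1,\ldots,\Sigma_p$. The closure of $\Sigma_j$ in $V$ is contained in $\Sigma_1\cup\cdots\cup\Sigma_j$ if $j\leq m$, and in $\Sigma_j\cup\cdots\cup\Sigma_p$ if $j>m$.
\end{Lemma}

\begin{proof}
For $x\in V$, let $I(x)$ be the nonempty set of those $j$ for which $x_i\neq0$ for some $i\in J_j$. If $x\in\Sigma_j$, then $j=\max I(x)$ when $j\leq m$, and $j=\min I(x)$ when $j>m$. So the $\Sigma_j$ are disjoint. Since $\epsilon_j\mu_j(\theta)>0$, the closure of $\Sigma_j$ does not meet $U$.

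Now let $x\in V\setminus U$. The set $I(x)$ cannot meet both $\{1,\ldots,m\}$ and its complement, for then $x$ would lie in $U$. Suppose $j:=\max I(x)\leq m$, and pick $a\in J_j$ with $x_a\neq0$. We claim that $x\in\Sigma_j$. Otherwise $x_i\neq0$ for some $i$ with $\mu_j(\chi_i)>0$. By the maximality of $j$ we have $i\notin J$, so $\lambda(\chi_i)\geq0$. Write $\theta=\alpha\chi_a+\beta\chi_i$. Applying $\mu_j$ gives $\beta>0$, and then applying $\lambda$ gives $\alpha>0$. Thus $x\in U$, a contradiction. In the same way, if $j:=\min I(x)>m$ then $x\in\Sigma_j$.

Finally, a point $x\in V$ in the closure of $\Sigma_j$ lies outside $U$. It satisfies $\max I(x)\leq j$ if $j\leq m$, and $\min I(x)\geq j$ if $j>m$. The last statement follows.
\end{proof}

Since $\mu_j$ vanishes on a nontorsion element of $\Gamma$, the group $\mu_j(\Gamma)$ is infinite cyclic. Hence $\mu_j$ is a positive multiple of a one-parameter subgroup of $G$. Its fixed locus in $V$ is $Z_j$, and $\Sigma_j$ is the attracting set of $Z_j$ for this subgroup or its inverse. For $F\in D(\cY)$, the restriction $F|_{Z_j}$ splits into weight components. Let $\Wt_j(F)\subset\mu_j(\Gamma)$ be the set of weights whose components are nonzero, normalized by $\Wt_j(L_e)=\{\mu_j(e)\}$.

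We use the following case of the window theorem.

\begin{Theorem}[{\cite[Theorem 2.10]{HL}; see also \cite[\S 3]{BFK}}] \label{window}
Let a diagonalizable group $H$ act on a smooth quasi-projective variety $Y$. Let $\kappa$ be a one-parameter subgroup, let $Z$ be a component of its fixed locus, and suppose the attracting set $\Sigma$ of $Z$ is closed in $Y$. Let $\eta$ be the absolute value of the $\kappa$-weight of $\det N_{\Sigma/Y}$ along $Z$. Fix a set of $\eta$ consecutive integers, and let $\cW\subset D([Y/H])$ consist of the objects whose restriction to $Z$ has all its $\kappa$-weights in this set. Then restriction is an equivalence $\cW\to D([(Y\setminus\Sigma)/H])$.
\end{Theorem}

Connectedness of $H$ plays no role, since one may embed $H$ in a torus $H'$ and replace $Y$ by $Y\times^HH'$.

Call $O\subseteq\{1,\ldots,p\}$ \textit{admissible} if it is the union of an initial segment of $\{1,\ldots,m\}$ and a final segment of $\{m+1,\ldots,p\}$. Either segment may be empty. Set $V_O:=V\setminus\bigcup_{j\in O}\Sigma_j$ and
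$$\cW_O:=\{F\in D(\cY)\mid\Wt_j(F)\subset(l_j,\,r_j+w_j)\text{ for all }j\in O\}.$$

\begin{Lemma} \label{partial}
If $O$ is admissible, then restriction is an equivalence $\cW_O\to D([V_O/G])$. The same holds for graded objects.
\end{Lemma}

\begin{proof}
By Lemma \ref{closure}, we can remove the $\Sigma_j$, $j\in O$, one at a time, so that each is closed when it is removed. Since $\sum_i\chi_i=0$, the determinant of the normal bundle of $\Sigma_j$ has weight $\pm\eta_j$, whichever sign $\epsilon_j$ has. By (\ref{ends}), the interval $(l_j,r_j+w_j)$ has length $\eta_j$, and its endpoints do not lie in $\mu_j(\Gamma)$. So Theorem \ref{window} applies at each step, with $H=G$ or $H=\widetilde G$. The condition at $j$ depends only on the restriction to $Z_j$, which is disjoint from the other strata. The equivalences can therefore be composed.
\end{proof}

For $O=\{1,\ldots,p\}$ we have $V_O=U$, and we write $\cW:=\cW_O$. Let
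$$\rho:D(\cY)\to D(\cX),\qquad \sigma:D(\cX)\stackrel{\sim}{\to}\cW\subset D(\cY)$$
be the restriction and the quasi-inverse of $\rho|_{\cW}$. Then $\rho\sigma\cong\operatorname{id}$.

\subsection{Lifts of line bundles}

We first show that the outermost terms of a minimal complex can be read off from the fixed loci.

\begin{Lemma} \label{edge}
Let $F$ be a minimal complex.
\begin{enumerate}
\item Suppose the maximum of $z$ over the terms of $F$ is attained at $L_f$, with $f$ in band $j$. Then $r_j+z(f)\in\Wt_j(F)$.
\item Suppose the minimum of $y$ over the terms of $F$ is attained at $L_f$. Then $l_j+y(f)\in\Wt_j(F)$ for some $j$.
\item Let $F'$ be another minimal complex. Suppose $z\leq c$ on all terms of $F$ and $F'$, and that $F|_{Z_j}\cong F'|_{Z_j}$ as graded objects. Then in each cohomological degree, $F$ and $F'$ have the same terms $L_f$ with $f$ in band $j$ and $z(f)=c$.
\end{enumerate}
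\end{Lemma}

\begin{proof}
Fix $j$, and suppose $z\leq c$ on all terms of $F$. Set $S^j:=k[x_i\mid i\in J_j]$, and let $Z_j^\circ\subseteq Z_j$ be $\Spec S^j$ with the origin removed.

Setting the other variables to zero turns $F$ into a minimal complex of graded free $S^j$-modules. Since $\mu_j$ vanishes on the degrees of $S^j$, this complex splits according to the value of $\mu_j$ on the generators. Let $F_c$ be the summand on which that value is $r_j+c$. Its generators correspond exactly to the terms $L_f$ of $F$ with $f$ in band $j$ and $z(f)=c$. Moreover, $F_c|_{Z_j^\circ}$ is the restriction of the weight $r_j+c$ component of $F|_{Z_j}$.

The local cohomology of $S^j$ at the origin lies in degrees of height at least $h_j$, while two elements of band $j$ differ in height by less than $h_j$. As in Lemma \ref{beilinson}, restriction to $Z_j^\circ$ is therefore fully faithful on the bounded homotopy category of finite graded free $S^j$-modules generated in band $j$. Homotopy equivalent minimal complexes are isomorphic. Hence $F_c$ is determined, up to isomorphism of complexes, by the weight $r_j+c$ component of $F|_{Z_j}$. This proves (3).

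In particular, that component is nonzero if $F_c\neq0$, which gives (1). The proof of (2) is the same, with the left edges of $K$ in place of the right edges.
\end{proof}

Set
$$B:=\{e\in\Pi\mid y(e)>0\}.$$
For each $c$, only finitely many $e\in B$ satisfy $z(e)\leq c$, because these conditions define a bounded region of the plane.

\begin{Proposition} \label{triangular}
Let $e\in B$. Then $\sigma\rho L_e$ is represented by a minimal complex whose terms $L_f$ all satisfy $f\in B$ and $z(f)<z(e)$, with the possible exception of a single term $L_e$ in cohomological degree zero.
\end{Proposition}

\begin{proof}
Set $c:=z(e)$ and $O:=\{j\mid w_j\leq c\}$. By (\ref{peak}), $O$ is admissible. Thus by Lemmas \ref{partial} and \ref{beilinson}, there is a minimal complex $Q\in\cW_O$ whose restriction to $V_O$ is isomorphic to $L_e$ as a graded object.

For $j\in O$ we have
\begin{equation} \label{inO}
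\Wt_j(Q)\subset(l_j,\,r_j+w_j)\subseteq(l_j,\,r_j+c).
\end{equation}
For $j\notin O$ we have $Z_j\subset V_O$, so $Q|_{Z_j}\cong L_e|_{Z_j}$. Since $y(e)>0$ and $z(e)=c<w_j$,
\begin{equation} \label{notinO}
\Wt_j(Q)=\{\mu_j(e)\}\subset(l_j,\,r_j+c\,]\subset(l_j,\,r_j+w_j).
\end{equation}
Hence $Q$ lies in $\cW$. As $\rho Q\cong\rho L_e$, it follows that $Q\cong\sigma\rho L_e$.

By (\ref{inO}), (\ref{notinO}) and Lemma \ref{edge}(1),(2), every term $L_f$ of $Q$ satisfies $z(f)\leq c$ and $y(f)>0$. Consider the terms with $z(f)=c$ and $f$ in band $j$. If $j\in O$ there are none, by (\ref{inO}) and Lemma \ref{edge}(1). If $j\notin O$, then by Lemma \ref{edge}(3) they are the same as for the one-term complex $L_e$.
\end{proof}

\section{Noncommutative crepant resolutions} \label{nccr}

We keep the notation of section \ref{windows}.

\subsection{Endomorphism rings}

Let $\pi:\cX\to\Spec R$ be the natural map, and let $X_1\subset\Spec R$ be the union of the torus orbits of codimension at most one. The preimage of $X_1$ in $\A^N$ is the locus where at most one coordinate vanishes. This locus lies in $U$ and is a $G$-torsor over $X_1$, so $\pi$ is an isomorphism over $X_1$. Since $\sum_i\chi_i=0$, the canonical sheaves of $\cX$ and $\Spec R$ are trivial, and $\pi$ is a crepant resolution.

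As $\cX$ is smooth and $\pi$ is proper, $D(\cX)$ is Ext-finite. Grothendieck duality for Deligne-Mumford stacks (\cite{Nironi}, applied as in \cite[\S 4]{SV2}) gives
\begin{equation} \label{duality}
\RHom_R\left(\RHom_{\cX}(E,F),R\right)\cong\RHom_{\cX}(F,E)\qquad\text{for }E,F\in D(\cX).
\end{equation}
The next lemma adapts the standard argument for tilting bundles \cite{VdB, SV2} to silting complexes.

\begin{Lemma} \label{endo}
If $T$ is a silting object of $D(\cX)$, then $T$ is tilting and $\Lambda:=\End_{\cX}(T)$ is an NCCR of $R$.
\end{Lemma}

\begin{proof}
The complex $\RHom(T,T)$ has cohomology in degrees $\leq0$, so its $R$-dual has cohomology in degrees $\geq0$. By (\ref{duality}) the two are isomorphic. Hence $T$ is tilting and $\RHom_R(\Lambda,R)\cong\Lambda$, so $\Lambda$ is maximal Cohen-Macaulay.

Over a local ring, a minimal complex of finite free modules whose extreme nonzero terms lie in degrees $a<b$ has a nonzero self-extension of degree $b-a$. Thus at each point of $X_1$, the complex $T$ is a shift of a free module, which is nonzero because $T$ generates. Since $X_1$ is connected, $T|_{X_1}$ is a shift of a vector bundle. Let $M$ be the module of sections of this bundle. It is finitely generated and reflexive, as the complement of $X_1$ has codimension at least two. The algebras $\Lambda$ and $\End_R(M)$ are reflexive and agree over $X_1$, and so they are isomorphic.

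It remains to bound the global dimension. The functor $\RHom(T,-)$ identifies the derived category of quasi-coherent sheaves on $\cX$ with that of all $\Lambda$-modules \cite{Keller}. The category $D(\cX\times\cX)$ is generated by external products of line bundles, so the structure sheaf of the diagonal lies in $\thick(T^\vee\boxtimes T)$. Apply the associated integral transforms. It follows that each $\Lambda$-module $P$ is obtained from the free module $P\otimes_k\Lambda$ by a finite sequence of shifts, cones and summands whose pattern does not depend on $P$. This bounds the projective dimension of $P$ uniformly.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem B]
Let $c_1<\cdots<c_s$ be the values of $z$ on the finite set $\{e\in B\mid z(e)<\max_jw_j\}$, and put
$$E_i:=\bigoplus_{e\in B,\ z(e)=c_i}L_e,\qquad E:=E_1\oplus\cdots\oplus E_s\in D(\cY).$$
By Lemma \ref{beilinson}, $E$ is presilting. The category $\thick(E)$ is Ext-finite, since each graded component of $S$ is a finitely generated $R$-module.

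Let $L_e$ be one of the summands of $E_i$. By Proposition \ref{triangular}, $\sigma\rho L_e$ lies in $\cP_i=\thick(E_1\oplus\cdots\oplus E_i)$, and it is isomorphic in $\cP_i/\cP_{i-1}$ to $L_e$ or to zero. By Proposition \ref{retract}, $\thick(\rho E)$ has a silting object $T$.

We claim that $\thick(\rho E)=D(\cX)$. Let $f\in\Gamma$. By Lemmas \ref{partial} and \ref{beilinson}, $\rho L_f$ is the restriction of a minimal complex in $\cW$. By Lemma \ref{edge}(1),(2), all terms of that complex satisfy $z<\max_jw_j$ and $y>0$, so they are summands of $E$. Thus $\rho L_f\in\thick(\rho E)$. These line bundles generate $D(\cX)$, which proves the claim.

Therefore $T$ is a silting object of $D(\cX)$, and the theorem follows from Lemma \ref{endo}.
\end{proof}

\section{Classes of unimodal weights} \label{classes}

\subsection{Concavity}

In this subsection and the next, $\chi_1,\ldots,\chi_N$ are arbitrary vectors in $\R^2$ with sum zero.

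\begin{Lemma} \label{concave}
Let $\lambda\neq0$ and $J=\{i\mid\lambda(\chi_i)<0\}$. If no $\chi_i$ lies in the interior of $-\cone(\chi_i\mid i\in J)$, then the vectors are $\lambda$-unimodal.
\end{Lemma}

\begin{proof}
We may assume $J\neq\emptyset$. In the coordinates of section \ref{windows}, the value of $2w_\lambda$ on the downward ray of slope $t$ is
$$\sum_{i\notin J}|\xi(\chi_i)-t\lambda(\chi_i)|-\sum_{i\in J}|\xi(\chi_i)-t\lambda(\chi_i)|.$$
By hypothesis, each term of the first sum is affine for $t\in[t_p,t_1]$. So the function is concave on that interval.
\end{proof}

\subsection{Eight rays}

\begin{Lemma} \label{triple}
Suppose the $\chi_i$ are pairwise linearly independent. Suppose some open half-plane contains exactly three of them, $a,b,c$, with $b$ between $a$ and $c$. Suppose also that the open half-plane which is bounded by $\R c$ and contains $a$ and $b$ contains at most three of the $\chi_i$. Then the vectors are unimodal.
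\end{Lemma}

\begin{proof}
Let the two half-planes be $\{\lambda<0\}$ and $\{\lambda'<0\}$. Write $b=\alpha a+\gamma c$ with $\alpha,\gamma>0$. For a function $\Phi$ on the plane, set
$$\delta(\Phi):=\Phi(b)-\alpha\Phi(a)-\gamma\Phi(c).$$
The function $|\det(\chi_i,-)|$ is linear on $\cone(a,c)$ unless $\chi_i$ or $-\chi_i$ lies in the interior of this cone. In that case $\lambda(\chi_i)$ and $\lambda'(\chi_i)$ have the same sign. Therefore $\delta(\Phi_\lambda)=\delta(\Phi_{\lambda'})$. Denote this number by $\delta$.

Suppose $\delta\geq0$. Since $|\lambda(b)|=\alpha|\lambda(a)|+\gamma|\lambda(c)|$, the number $w_\lambda(b)$ is at least a convex combination of $w_\lambda(a)$ and $w_\lambda(c)$. So the vectors are $\lambda$-unimodal.

Suppose $\delta<0$. As $\lambda'$ is proportional to $\det(-,c)$, we have
$$\Phi_{\lambda'}(c)=\pm\sum_i\det(\chi_i,c)=0.$$
Thus $\Phi_{\lambda'}(b)<\alpha\Phi_{\lambda'}(a)$. Since $\lambda'(b)=\alpha\lambda'(a)$, this says $w_{\lambda'}(b)<w_{\lambda'}(a)$. Starting from $c$, the vectors in $\{\lambda'<0\}$ are $b$, then $a$, then at most one more. Only $a$ can lie between two others, and so the vectors are $\lambda'$-unimodal.
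\end{proof}

\begin{Proposition} \label{eight}
If the nonzero $\chi_i$ lie on at most eight rays, then the vectors are unimodal.
\end{Proposition}

\begin{proof}
Replacing the vectors on a ray by their sum does not change any $\Phi_\lambda$, and neither does adding or deleting zero vectors. So we may assume $N=8$.

We next show that unimodality passes to limits. Take a convergent sequence of configurations, the $\nu$-th being $\lambda_\nu$-unimodal with $\lambda_\nu$ of norm one. After passing to a subsequence, $\lambda_\nu$ converges to some $\lambda$, and the index set $J'$ defined by $\lambda_\nu$ is constant. It differs from the set $J$ of the limit only in indices $i$ with $\lambda(\chi_i)=0$. For these, $|\det(\chi_i,u)|/|\lambda(u)|$ does not depend on $u$. Hence the values of $w_{\lambda_\nu}$ on the vectors indexed by $J$ converge to those of $w_\lambda$, up to a common additive constant. A triple violating $\lambda$-unimodality would then violate $\lambda_\nu$-unimodality for large $\nu$.

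We may thus assume that the eight vectors are pairwise linearly independent. The line through one of them has at most three of the others on one side. If it has at most two, we are done. Otherwise call these three $a,b,c$, in counterclockwise order.

Write $\langle u,v\rangle$ for the open sector running counterclockwise from $u$ to $v$. Let $n_1,n_2,n_3$ be the numbers of vectors in
$$\langle c,-a\rangle,\qquad\langle -a,-c\rangle,\qquad\langle -c,a\rangle,$$
so that $n_1+n_2+n_3=5$. If $n_3\leq1$, apply Lemma \ref{triple} to $(a,b,c)$. If $n_1\leq1$, apply it to $(c,b,a)$. If $n_2=0$, apply Lemma \ref{concave}.

The only case left is $(n_1,n_2,n_3)=(2,1,2)$. Let $d,e$ be the vectors in the first sector, in counterclockwise order, and let $f$ be the vector in the second. Then $-f\in\langle a,c\rangle$. After reflecting the plane and relabeling if necessary, we may assume $-f\in\langle b,c\rangle$. The half-plane $\langle -f,f\rangle$ then contains exactly $c,d,e$, and the half-plane $\langle c,-c\rangle$ contains exactly $d,e,f$. So Lemma \ref{triple} applies to $(e,d,c)$.
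\end{proof}

\subsection{Applications}

We use two facts from Gale duality \cite[Lecture 6]{Ziegler}. First, if $\{v_i\mid i\in I\}$ is not the vertex set of a face of $\Delta$, then some nonzero $\lambda$ satisfies $\lambda(\chi_i)\geq0$ for all $i\notin I$, so that $J\subseteq I$. Second, if a facet omits exactly three vertices, then the corresponding three weights positively span the plane.

\begin{proof}[Proof of Theorem A]
By Theorem B, it suffices to show that the weights are unimodal.

(1) This is Proposition \ref{eight}. If $\dim R\leq6$, then $N=\dim R+2\leq8$.

(2) Take $I$ to consist of the two vertices. Then $|J|\leq2$, and the condition is empty.

(3) The indices split as $I_1\sqcup I_2\sqcup I_3$, and the facets are obtained by omitting one vertex from each part. In particular $I_1$ does not index a face, so there is a $\lambda$ with $J\subseteq I_1$. Let $b\in I_2$ and $c\in I_3$ be arbitrary. For every $a\in I_1$, the vector $-\chi_a$ lies in the interior of $\cone(\chi_b,\chi_c)$. Hence the interior of $-\cone(\chi_i\mid i\in J)$ lies in the interior of $\cone(\chi_b,\chi_c)$. The latter contains neither $\chi_b$, nor $\chi_c$, nor any $\chi_a$ with $a\in I_1$. So Lemma \ref{concave} applies.
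\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\chi_1,\ldots,\chi_N\in\operatorname{Pic}Y$ be the classes of the toric divisors of $Y$, together with $-H_1,\ldots,-H_s$. They generate $\operatorname{Pic}Y$ and sum to zero. The ring $R$ in question is the degree zero part of the polynomial ring with these degrees. It is therefore the Gorenstein toric singularity of the convex hull of $N$ lattice points, and $\dim R=N-2$. If this polytope has fewer than $N$ vertices, then $\Cl(R)$ has rank at most one, and $R$ has an NCCR by \cite{Tomonaga, MS2}. Otherwise $\Cl(R)=\operatorname{Pic}Y$, and the $\chi_i$ are the weights of $R$.

The classes of the toric divisors of $Y$ lie in an open half-plane $\mathcal{H}$, and the nef cone is spanned by two consecutive rays $\rho_1,\rho_2$ among them. Choose $\lambda$ to be zero on $\rho_2$ and negative on $\rho_1$. Then $\lambda(-H_i)\geq0$, and $J$ indexes the toric divisors on the $\rho_1$ side of the nef cone. The interior of $\cone(\chi_i\mid i\in J)$ lies in $\mathcal{H}$ and misses the nef cone. Its negative therefore contains no weight, and we conclude by Lemma \ref{concave} and Theorem B.
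\end{proof}

\begin{Remark} \label{limits}
Unimodality enters the proof only once, to make the set $O$ in Proposition \ref{triangular} admissible. Without it, the closure of a stratum whose window $L_e$ violates may contain a stratum whose window extends past $z(e)$. The lift of $L_e$ can then involve line bundles that come later in the order. We have not been able to overcome this.

By Theorem A, any counterexample to Van den Bergh's conjecture in rank two has dimension at least seven, weights on at least nine rays, and a polytope in which every two vertices are joined by an edge. Our results say nothing about class groups of rank three or more.
\end{Remark}

\end{document}
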